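\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trd}{trd}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Constructing free subgroups of matrix groups in polynomial time}
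\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the Tits alternative, a finitely generated linear group that is not
solvable-by-finite has a non-abelian free subgroup. We show that such a
subgroup can be found in deterministic polynomial time over every global
field $F$. Given generators of $G\leq\GL(d,F)$, our algorithm either
establishes that $G$ is solvable-by-finite, or returns a straight-line program
for two elements of $G$ that freely generate a free group. Both $d$ and $F$
are part of the input, and there is no hypothesis on $G$. Over arbitrary
finitely generated fields of characteristic zero we obtain a randomized
polynomial-time algorithm.
\end{abstract}

\maketitle

\section{Introduction}

Tits \cite{tits} proved that a finitely generated linear group $G$ which is not
solvable-by-finite has a non-abelian free subgroup. One can decide which case
holds: Beals \cite{Beals} did so in polynomial time over number fields, and
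Detinko, Flannery \& O'Brien \cite{DFO} gave practical algorithms over more
general fields. These algorithms do not exhibit a free subgroup.

Two elements form a \emph{free pair} if they freely generate a free group of
rank two. Breuillard, Eick, Hofmann, Holt \& O'Brien \cite{BEHHO} recently gave
practical methods to find free pairs in $G\leq\GL(d,F)$. Their methods are
randomized and come with no bound on the running time. Termination is proved
over $\C$ when $G$ is strongly irreducible and has a proximal element, and over
a non-archimedean local field when $G$ is unbounded and Zariski-dense in
$\SL(d)$. In general, a theorem of Breuillard \cite{Bre08} shows that some pair
of words whose length is bounded in terms of $d$ is free. It does not say which
pair, and Yang \& Zhang \cite{YZ} have shown that it is undecidable whether two
given integer matrices form a free pair.

We solve the construction problem with no hypothesis on the group, and in
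polynomial time. As is usual in computing with matrix groups, words are
returned as \emph{straight-line programs}: lists of instructions, each of which
names a generator, inverts an earlier element, or multiplies two earlier
elements.

\medskip
\noindent{\bf Linear groups over global fields.}
A global field $F$ is given by its structure constants over $\Q$ or over
$\F_p(t)$. In the second case $p$ is written in unary, so that polynomials over
$\F_p$ can be factorized deterministically.

\begin{theorem}\label{main}
There is a deterministic polynomial-time algorithm which takes as input a
global field $F$ and a finite subset $S$ of $\GL(d,F)$, and decides whether
$G=\langle S\rangle$ is solvable-by-finite. If it is not, then the algorithm
returns a straight-line program in $S$ for a free pair.
\end{theorem}

The running time is bounded by a single polynomial in the length of the input,
for all $d$ and $F$. The proof does not use the decision algorithm of
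\cite{Beals}.

\medskip
\noindent{\bf Linear groups over other fields of characteristic zero.}
Every finitely generated subgroup of $\GL(d,\C)$ is defined over a finite
extension of some $\Q(t_1,\ldots,t_k)$. We give such a field by structure
constants, and a polynomial by its list of terms, with exponents in unary.

\begin{theorem}\label{general}
There is a randomized polynomial-time algorithm which takes as input a finite
extension $F$ of $\Q(t_1,\ldots,t_k)$ and a finite subset $S$ of $\GL(d,F)$,
and returns either nothing or a straight-line program in $S$ for a free pair.
If $\langle S\rangle$ is not solvable-by-finite, then it returns a free pair
with probability at least $1/2$.
\end{theorem}

\medskip
\noindent{\bf The method.}
We follow the plan of Tits: find an element with an eigenvalue of modulus
greater than $1$ at some place, pass to a strongly irreducible representation,
and play ping-pong in an exterior power. A direct implementation meets four
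obstacles.

First, we know no polynomial bound for the length of a word with a suitable
eigenvalue. We find such a word by repeatedly squaring a random walk, using
Carath\'eodory's theorem to keep its support small. The invariant lattice and
the averaging operator used here come from the finiteness test of Babai, Beals
\& Rockmore \cite{BBR}.

Second, a Zariski-connected subgroup may have exponentially large index. We
reach a strongly irreducible representation with a subgroup of index at most
$d$.

Third, the exterior power may have exponentially large dimension, so we cannot
search in it for elements in general position. We only ever solve a bounded
number of conditions that are \emph{linear} in the unknown element or its
inverse. Either these suffice for ping-pong, or we obtain a product with fewer
large singular values, and we repeat. The use of elements of minimal rank,
together with a fixed finite set of multipliers, goes back to Abels, Margulis
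\& Soifer \cite{AMS}; compare the almost proximal elements of \cite{Bre08}. The
multipliers come from escape from subvarieties \cite{EMO}, in its linearized
form (see \cite{BB}).

Fourth, choosing a $p$-adic place appears to require factorizing a denominator.
We compute as if the denominator were prime, in the manner of \cite{D5}.

\medskip
Section~\ref{prelim} fixes notation and gives the form of the Ping-Pong Lemma
that we need. Sections~\ref{sec-eigen}--\ref{sec-svd} describe the four stages
of the algorithm. Section~\ref{sec-alg} contains the proofs of
Theorems~\ref{main} and~\ref{general}, and Section~\ref{sec-comments} comments
on performance.

\section{Preliminaries and notation}\label{prelim}

Throughout, $K$ is $\Q$ or $\F_p(t)$. Generating sets are symmetric and
contain $1$. Matrices act on column vectors, and $\log$ is to base $2$.

\subsection{Norms and singular values}
For a place $v$ of $K$, let $|\cdot|_v$ be the standard absolute value, $K_v$
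the completion, and $\Omega_v$ an algebraic closure of $K_v$. On $K_v^m$ and
$\Omega_v^m$ we use the Hermitian norm if $v$ is archimedean, and the sup-norm
otherwise. Matrices carry the operator norm $\|\cdot\|=\|\cdot\|_v$.

The singular value (or Cartan) decomposition writes an $m\times m$ matrix $g$
as a diagonal matrix between two isometries. The absolute values
$s_1(g)\geq\cdots\geq s_m(g)$ of the diagonal entries satisfy
$\|\wedge^jg\|=s_1(g)\cdots s_j(g)$. Also $s_j(g)$ is the distance from $g$ to
the matrices of rank less than $j$, so $|s_j(g)-s_j(g')|\leq\|g-g'\|$.

\subsection{Sizes and standard algorithms}\label{sizes}
An object is \emph{small} if the length of its encoding is bounded by a fixed
polynomial in the length of the input. A number $C\geq1$ is \emph{moderate} if
$\log C$ is bounded in this way. A family $(C_v)$ of numbers $C_v\geq1$,
indexed by the places of $K$, is \emph{moderate} if $\prod_vC_v$ is moderate.
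The polynomials are absolute, and the algorithm uses them whenever it needs to
know a bound.

A small element $\alpha$ of a small extension $L$ of $K$ has a small
characteristic polynomial. Hence there is a moderate family $(C_v)$ with
$|\sigma(\alpha)|_v\leq C_v$ for all $K$-embeddings $\sigma\colon L\to\Omega_v$.

We use the following deterministic polynomial-time algorithms:
\begin{itemize}
\item linear algebra over $K$, Hermite normal forms over $\Z$, and finding a
vertex of a rational polytope \cite{Schrijver};
\item computing the radical of a finite-dimensional $K$-algebra and the simple
components of its semisimple quotient, by \cite{FR} for $\Q$ and by \cite{IRS}
for $\F_p(t)$.
\end{itemize}
Given a representation of $\langle T\rangle$ of degree $e$, we can find words
of length less than $e^2$ whose images form a basis of the linear span of the
group. Start with $1$, multiply the words already found by the generators, and
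keep a product whenever it enlarges the span. We call this \emph{spinning}.

\subsection{Simple algebras}\label{simple}
Let $A$ be a small simple $K$-algebra with centre $E$ and \emph{degree} $n$,
so that $\dim_EA=n^2$. If $K=\F_p(t)$ and $E/K$ has inseparable degree
$p^e>1$, then $E^{p^e}$ is the separable closure of $K$ in $E$. So $E$ contains
$t^{1/p^e}$, which can be found by linear algebra, and $E$ is separable over
$\F_p(t^{1/p^e})$. In this case we use the latter field as $K$ while working in
$A$. Thus we may assume that $E/K$ is separable.

The $K$-bilinear form $\tr_{E/K}(\trd(ab))$ on $A$ is then non-degenerate,
where $\trd$ is the reduced trace. For $a\in A^\times$, let $\Ad(a)$ be the
matrix of $y\mapsto aya^{-1}$ in the given $K$-basis of $A$. It preserves this
form.

\begin{lemma}\label{split}
There exist a small extension $L$ of $E$ and a small isomorphism
$A\otimes_EL\cong M(n,L)$. For each $K$-embedding $\sigma\colon E\to\Omega_v$,
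extend $\sigma$ to $L$, and let $a^\sigma\in M(n,\Omega_v)$ be the resulting
image of $a\in A$. There is a moderate family $(C_v)$ such that, for all
$a\in A^\times$,
\begin{equation}\label{compare}
C_v^{-1}\|\Ad(a)\|_v\leq
\max_\sigma\|a^\sigma\|\cdot\|(a^\sigma)^{-1}\|\leq C_v\|\Ad(a)\|_v .
\end{equation}
\end{lemma}

\begin{proof}
The discriminant of the reduced characteristic polynomial of $b\in A$ is a
non-zero polynomial of degree less than $n^2$ in the coordinates of $b$. So it
is non-zero for some small $b$. Let $\lambda$ be a root of the reduced
characteristic polynomial of this $b$, and let $L=E(\lambda)$. The left ideal
$\{y\in A\otimes_EL\mid yb=\lambda y\}$ has dimension $n$, and the action on it
gives the isomorphism.

The maps $a\mapsto a^\sigma$ induce an isomorphism
$A\otimes_K\Omega_v\to\bigoplus_\sigma M(n,\Omega_v)$. Its entries are images
of small elements of $L$. The same holds for its inverse: if $(e_i^*)$ is dual
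to the given basis of $A$, then the $i$th coordinate of $a$ is
$\sum_\sigma\tr(a^\sigma(e_i^*)^\sigma)$. Both maps therefore have norms bounded
by a moderate family. Finally, conjugation by a matrix $z$ has norm
$\|z\|\cdot\|z^{-1}\|$ on $M(n,\Omega_v)$.
\end{proof}

The algorithm never computes $L$; it is used only in estimates.

\subsection{The Ping-Pong Lemma}
Given $X$ and $Y$, we call $X,X^{-1},Y,Y^{-1}$ the \emph{letters}. The
\emph{twelve products} are the $ab$ where $a,b$ are letters and $b$ is not the
formal inverse of $a$. The following criterion is close to the singular value
method of \cite{BEHHO}, and to the avalanche principle of Goldstein \& Schlag
\cite{GS}.

\begin{lemma}\label{pingpong}
Let $X,Y\in\GL(e,K_v)$ with $e\geq2$, and let $0<\eta\leq1$. Suppose that
\begin{enumerate}[\rm(i)]
\item $\|ab\|\geq\eta\|a\|\cdot\|b\|$ for each of the twelve products;
\item $s_2(a)/s_1(a)\leq\eta^2/100$ for each letter $a$.
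\end{enumerate}
Then $X$ and $Y$ form a free pair.
\end{lemma}

\begin{proof}
Put $\epsilon=\eta^2/100$, and scale each letter to have norm $1$. Write
$a=u_af_a+\rho_a$, where $u_a$ is a unit vector, $f_a$ is a linear form of
norm $1$, and $\|\rho_a\|\leq\epsilon$. By (i), $|f_a(u_b)|\geq\eta-2\epsilon$
for each of the twelve products $ab$. If $\|z\|\leq\eta/4$, then
$\tau=f_a(u_b+z)$ satisfies $|\tau|\geq\eta/2$, and
\[ a(u_b+z)=\tau(u_a+z')\quad\text{where}\quad
   \|z'\|\leq 2\epsilon/|\tau|\leq\eta/4 . \]
Let $w=a_1\cdots a_k$ be a reduced word in the scaled letters, with $k\geq1$.
Applying it to $u_{a_k}$ one letter at a time gives
$\|w\|\geq\frac34(\eta/2)^k$. But $\|\wedge^2w\|\leq\epsilon^k<\|w\|^2$, so $w$
is not a scalar matrix.
\end{proof}

\section{Eigenvalues of infinite order}\label{sec-eigen}

Let $A$ be as in Section~\ref{simple}, with $m=\dim_KA$. Let $T$ be a small
subset of $A^\times$ such that $H=\langle T\rangle$ spans $A$. In this section
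we prove the following.

\begin{theorem}\label{eigen}
In polynomial time we can either establish that $\Ad(H)$ is finite, or find a
straight-line program for some $x\in H$, together with the small matrix
$\Ad(x)$, such that some eigenvalue of $\Ad(x)$ is not a root of unity.
\end{theorem}

\subsection{Investigating tame elements}
By spinning, find a set $W$ of short words which is an $E$-basis of $A$. Call
$g\in H$ \emph{tame} if every eigenvalue of $\Ad(gw)$ is a root of unity, for
every $w\in W$. This can be tested from the characteristic polynomials: they
must be products of cyclotomic polynomials if $K=\Q$, and have coefficients in
$\F_p$ otherwise. If we meet an element $g$ which is not tame, and $\Ad(g)$ is
small, then we are done with $x=gw$.

\begin{lemma}\label{tame}
There is a small non-zero $q$ in $\Z$ or $\F_p[t]$ such that, for every tame
$g$, the entries of $q\Ad(g)$ are small elements of $\Z$ or $\F_p[t]$.
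\end{lemma}

\begin{proof}
Let $(w^*)$ be the $E$-basis dual to $W$ under $\trd(ab)$; it is small. Fix $v$
and $\sigma$, and omit $\sigma$ from the notation. The ratios of the eigenvalues
of the $n\times n$ matrix $gw$ are roots of unity. So all its eigenvalues have
absolute value $|\det g\det w|_v^{1/n}$. Since $g=\sum_w\tr(gw)w^*$, we obtain
$\|g\|\leq C_v|\det g|_v^{1/n}$ for a moderate family $(C_v)$ independent of
$g$. Hence
\[ \|g\|\cdot\|g^{-1}\|\leq\|g\|^n/|\det g|_v\leq C_v^n . \]
By \eqref{compare}, the norms $\|\Ad(g)\|_v$ are bounded by a moderate family
independent of $g$. The bounds at the finite places give $q$, and the bound at
infinity limits the size of the entries.
\end{proof}

\subsection{The proof of Theorem \ref{eigen}}

\begin{proof}
Let $\Gamma=\Ad(H)$. We compute only with the matrices $\Ad(g)$ and their
straight-line programs.

We first run the spinning procedure with the additive group generated by the
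matrices in place of their $K$-span. Each matrix that we keep is tested for
tameness, and we may assume that all pass.

If $K=\F_p(t)$, then by Lemma~\ref{tame} they lie in an $\F_p$-space of
polynomial dimension. If $K=\Q$, then they lie in $q^{-1}M(m,\Z)$ and have
moderate norm. So the lattice that they generate has moderate index in its
saturation, and each new matrix either raises the rank or at least halves this
index. In both cases the procedure stops after polynomially many steps, with an
additive group that contains $\Gamma$. If $K=\F_p(t)$, then this group is
finite and we are done.

Now let $K=\Q$, so that $\Gamma\subset q^{-1}M(m,\Z)$. Let $R$ be a moderate
bound for the Hilbert--Schmidt norm $\|\cdot\|_2$ of tame elements. Let the
moderate integer $M$ bound the number of $g\in q^{-1}M(m,\Z)$ with
$\|g\|_2\leq2R$. Choose $I$, of polynomial magnitude, with $2^I>512\,|T|M^4$.

For a finitely supported non-negative measure $\nu$ on $\Gamma$, define
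\[ \Phi_\nu(Q)=\sum_g\nu(g)\,gQg^{\top}\qquad(Q\in M(m,\mathbb R)). \]
Then $\Phi_{\nu*\nu}=\Phi_\nu^2$. Write $\Phi\succeq\Phi'$ if $\Phi-\Phi'$ maps
positive semidefinite matrices to positive semidefinite matrices. If
$\Phi\succeq\Phi'\succeq0$, then $\Phi^2\succeq\Phi'^2$.

Let $\mu$ be the average of the point mass at $1$ and the image of the uniform
measure on $T$. Set $\nu_0=\mu$, and obtain $\nu_{i+1}$ from $\nu_i$ for $i<I$
as follows. Consider the non-negative measures on the support of $\nu_i*\nu_i$
which have the same total mass and the same operator $\Phi$ as $\nu_i*\nu_i$.
They form a polytope defined by $m^4+1$ equations, so a vertex is supported on
at most $m^4+1$ elements. Find a vertex, and round its weights \emph{up} to
multiples of $2^{-b}$, where $b$ is least such that
$\epsilon:=(m^4+1)2^{-b}\leq2^{-I-2}$. This gives $\nu_{i+1}$.

We test every element of every support for tameness, and again may assume that
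all pass. Each is a generator or a product of two earlier tame elements. So all
matrices, weights and straight-line programs are small. We claim that $\Gamma$
is then finite.

By induction, $\Phi_{\nu_i}\succeq\Phi_\mu^{2^i}$, and $\nu_i$ has mass at most
$(1+\epsilon)^{2^i-1}\leq2$. Let $k=2^I$ and $f=\mu^{*k}$. Then
\[ \sum_gf(g)\|g\|_2^2=\tr\Phi_\mu^k(1)\leq\tr\Phi_{\nu_I}(1)\leq2R^2 . \]
So $f$ gives mass at least $1/2$ to the elements with $\|g\|_2\leq2R$. Hence
$f(g_0)\geq1/(2M)$ for some $g_0$.

Right convolution by $\mu$ is a self-adjoint operator $P$ on $\ell^2(\Gamma)$
with spectrum in $[0,1]$. Since $f=P^k\delta_1$,
\[ \tfrac12\sum_{g,s}\mu(s)\big(f(g)-f(gs)\big)^2=\langle(1-P)f,f\rangle
   \leq\max_{0\leq\lambda\leq1}\lambda^{2k}(1-\lambda)\leq\frac1{2k}. \]
So $f$ changes by at most $(2|T|/k)^{1/2}$ along each edge of the Cayley graph.
If $\Gamma$ is infinite, then there is a simple path of length $4M$ starting at
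$g_0$. As $f$ has total mass $1$, it is at most $1/(4M)$ at some vertex of this
path. Thus $1/(4M)\leq4M(2|T|/k)^{1/2}$, which contradicts the choice of $I$.
\end{proof}

\section{Strongly irreducible representations}\label{sec-reduce}

Let $G=\langle S\rangle\leq\GL(d,K)$. This section proves the following
reduction.

\begin{theorem}\label{reduce}
In polynomial time we can either establish that $G$ is solvable-by-finite, or
find the following: a subgroup $H\leq G$, generated by a small set $T$ of
words; a small simple algebra $B$ of degree $\ell\geq2$ with centre $E$; an
action of $H$ on $B$ by $E$-algebra automorphisms; and a straight-line program
for some $x\in H$. They have these properties.
\begin{enumerate}[\rm(i)]
\item The matrix of $x$ on $B$ is small, and has an eigenvalue which is not a
root of unity.
\item Let $\sigma$ embed $E$ in an algebraically closed field $\Omega$, and
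identify $B\otimes_{E,\sigma}\Omega$ with $M(\ell,\Omega)$. Let $\cG$ be the
Zariski closure of the group of all matrices in $\GL(\ell,\Omega)$ that act by
conjugation as an element of $H$. Then the identity component $\cG^0$ spans
$M(\ell,\Omega)$.
\end{enumerate}
\end{theorem}

\subsection{The procedure}
For $H\leq G$, write $K[H]$ for its span in $M(d,K)$. The following procedure
takes generators $T$ of $H$ and a simple quotient $A$ of $K[H]$, with centre
$E$ and degree $n$.

\medskip
\noindent{\sc Procedure Reduce$(T,A)$.}
\begin{enumerate}[(1)]
\item Apply Theorem~\ref{eigen} to the image of $H$ in $A$. If $\Ad(H)$ is
finite, then return ``solvable-by-finite''. Otherwise we have $x$.
\item Compute the sum $A_x\subset A$ of the generalized eigenspaces of $\Ad(x)$
for the eigenvalues that are roots of unity. Compute the centre $D$ of the
algebra $A_x$.
\item Compute the subalgebra $B$ generated by the $H$-conjugates of $D$, and
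its centre $Z$. If $Z=E$, then return $T$, $B$ and $x$.
\item Choose a primitive idempotent $e$ of $Z$, and let $\phi\colon Z\to eZ$ be
the projection. The group $H$ acts on the $E$-algebra homomorphisms $Z\to eZ$
by precomposition. Compute the orbit of $\phi$ and Schreier generators $T'$ for
its stabilizer $H'$.
\item Starting from the matrices $T'\subset\GL(d,K)$, compute the simple
quotients of $K[H']$. Let $A'$ be the one whose kernel is the kernel of the map
$K[H']\to eAe$, $h\mapsto eh$. Return {\sc Reduce}$(T',A')$.
\end{enumerate}

In Step (2), $A_x$ is the kernel of $\psi(\Ad(x))$, where $\psi$ is the largest
monic divisor of the characteristic polynomial whose roots are all roots of
unity. Step (3) is done by spinning, first under conjugation and then under
multiplication.

\subsection{Investigating the subalgebra}
Fix $\sigma\colon E\to\Omega$ and write $A\otimes_{E,\sigma}\Omega=\End(V)$,
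where $\dim V=n$. Since $H$ spans $A$, it acts irreducibly on $V$. We write
$B_\Omega$ for $B\otimes_{E,\sigma}\Omega$, and similarly for other
subalgebras.

Call two eigenvalues of $x$ on $V$ equivalent if their ratio is a root of
unity. Let $\pi_1,\ldots,\pi_j$ be the spectral projections of the equivalence
classes. Then $(A_x)_\Omega=\bigoplus_i\End(\pi_iV)$, so $D_\Omega$ is the span
of the $\pi_i$. By the choice of $x$ we have $A_x\neq A$, so $j\geq2$.

The algebra $B_\Omega$ is semisimple. Indeed, its radical is normalized by $H$,
so it generates a nilpotent ideal of $\End(V)$ and is zero.

\begin{lemma}\label{central}
If $Z=E$, then properties {\rm(i)} and {\rm(ii)} of Theorem~\ref{reduce} hold.
\end{lemma}

\begin{proof}
Here $B_\Omega\cong M(\ell,\Omega)$, and $\ell\geq2$ since $j\geq2$. The
subspace $\pi_1B_\Omega\pi_2$ is non-zero and is stable under conjugation by
$x$. The eigenvalues of $x$ on it are ratios of inequivalent eigenvalues. This
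proves (i).

Let $\mathcal H$ be the Zariski closure of $\Omega^\times H$ in $\GL(V)$. It
contains the semisimple part $x_s$ of $x$. If $k$ is sufficiently divisible,
then the closure $\mathcal T$ of $\Omega^\times\langle x_s^k\rangle$ is
connected, and its span is $\Omega[x_s^k]=D_\Omega$. The $H$-conjugates of
$\mathcal T$ generate a closed connected subgroup $\mathcal N$ of $\mathcal H$,
whose span is $B_\Omega$. Conjugation on $B_\Omega$ defines a morphism
$\mathcal H\to\PGL(\ell,\Omega)$, whose image lies in the closure of the image
of $H$. So $\mathcal N$, viewed in $B_\Omega^\times=\GL(\ell,\Omega)$, lies in
$\cG$. Being connected, it lies in $\cG^0$. This proves (ii).
\end{proof}

\begin{lemma}\label{imprimitive}
Suppose that $k=\dim_EZ>1$. Then $H'$ has index $k$ in $H$, the quotient $A'$
exists, and it has degree $n/k$. The image of $H$ in $A$ is solvable-by-finite
if and only if the image of $H'$ in $A'$ is.
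\end{lemma}

\begin{proof}
The $k$ primitive idempotents of $Z_\Omega$ decompose $V$ as
$V_1\oplus\cdots\oplus V_k$. By irreducibility, $H$ permutes the summands
transitively. Composing $\phi$ with an $E$-embedding of the field $eZ$ in
$\Omega$ gives the character of $Z$ on one summand, say $V_1$. So $H'$ is the
stabilizer of $V_1$, and has index $k$. It is irreducible on $V_1$, because the
$H$-translates of an $H'$-invariant subspace $U\leq V_1$ span an $H$-invariant
subspace that meets $V_1$ in $U$.

The group $H'$ centralizes $e$ and $eZ$. The centralizer of the field $eZ$ in
the simple algebra $eAe$ is simple, so it acts faithfully on $V_1$. Hence the
image of $K[H']$ in $eAe$ is isomorphic to its image in $\End(V_1)$. By
Burnside's theorem this image spans $\End(V_1)$ over $\Omega$. It is therefore
a finite-dimensional prime algebra, hence simple, and its degree is
$\dim V_1=n/k$.

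The kernel of the permutation action has finite index in $H$, and its images on
the $V_i$ are isomorphic to one another. The last statement follows.
\end{proof}

\subsection{The proof of Theorem \ref{reduce}}

\begin{proof}
Call {\sc Reduce}$(S,A)$ for each simple quotient $A$ of $K[G]$, until a call
ends in Step (3). If this happens, then we are done by Lemma~\ref{central}.

If a call ends in Step (1), then the image of the current $H$ in the current
algebra is central-by-finite. By Lemma~\ref{imprimitive}, the image of $G$ in
the original $A$ is solvable-by-finite. If this holds for every $A$, then $G$
is solvable-by-finite, since the kernel of its map to the semisimple quotient
of $K[G]$ is unipotent.

It remains to check that sizes do not build up during the recursion. The
initial degree is at most $d$, so the successive indices $k_i\geq2$ have
product at most $d$. A passage to Schreier generators multiplies the number of
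generators by at most $k_i$, and their length by at most $2k_i-1\leq k_i^2$. So
every $T$ consists of at most $d|S|$ words of length at most $d^2$ in $S$. Each
algebra $A$ is computed afresh from such a set, over the original field $K$.
Thus the inputs of all calls are bounded by the same polynomial.
\end{proof}

\section{Products without cancellation}\label{sec-products}

Assume that Theorem~\ref{reduce} has returned $H$, $B$ and $x$. From now on
$m=\dim_KB$, and $\Gamma\leq\GL(m,K)$ is the image of $H$ acting on $B$.
Elements of $\Gamma$ preserve the trace form of $B$, so they have determinant
$\pm1$.

\begin{theorem}\label{products}
In polynomial time we can find a small symmetric set $\cF\subset\Gamma$ of
words, and an integer $c\geq1$ of polynomial magnitude, such that the following
hold at every place $v$.
\begin{enumerate}[\rm(a)]
\item $\|w\|\leq2^c$ for all $w\in\cF$.
\item $\|\wedge^jg^{-1}\|\leq2^c\|\wedge^jg\|$ for all $g\in\Gamma$ and
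$1\leq j\leq m$.
\item For every $g\in\Gamma$ there exists $w\in\cF$ such that
\[ \|g^\alpha w^\beta g^\gamma\|\geq2^{-c}\|g\|^2
   \quad\text{for all }\alpha,\beta,\gamma\in\{\pm1\}. \]
\end{enumerate}
\end{theorem}

The constant $c$ does not depend on $g$. This matters because we shall apply
(c) to elements whose matrices are far too large to write down.

\begin{proof}
By spinning, find words $w$ such that the matrices $w^{\otimes4}$ have the same
span as $\{g^{\otimes4}\mid g\in\Gamma\}$. Let $\cF$ consist of these words and
their inverses. They are small, so (a) holds for a suitable $c$. If $J$ is the
small Gram matrix of the trace form, then $g^{-1}=J^{-1}g^{\top}J$. This gives
(b).

For (c), we use Lemma~\ref{split} for $B$. By the Skolem--Noether theorem, each
$h\in\Gamma$ is $\Ad(\tilde h)$ for some $\tilde h\in B^\times$. Since
$\tilde h$ solves a linear system, it can be chosen small when $h\in\cF$. Given
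$g$, choose $\sigma$ attaining the maximum in \eqref{compare} for $\tilde g$.
Put $z=\tilde g^\sigma$, and put $y_w=\tilde w^\sigma$ for $w\in\cF$.

Let $\alpha,\gamma\in\{\pm1\}$. Choose a linear form $\xi$ and a vector
$\zeta$, both of norm $1$, with $\|\xi z^\alpha\|=\|z^\alpha\|$ and
$\|z^\gamma\zeta\|=\|z^\gamma\|$. After scaling,
$y\mapsto\xi z^\alpha yz^\gamma\zeta$ becomes a linear form $f_{\alpha\gamma}$
of norm $1$ on $M(\ell,\Omega_v)$ which satisfies
\begin{equation}\label{form}
\|z^\alpha yz^\gamma\|\geq
|f_{\alpha\gamma}(y)|\cdot\|z^\alpha\|\cdot\|z^\gamma\|
\quad\text{for all }y .
\end{equation}

Suppose that some $\ell^2$ of the matrices $y_w^{\pm1}$ form a basis of
$M(\ell,\Omega_v)$. By Cramer's rule, the coordinates of the matrix units in
this basis are images of small elements of $L$. So there is a moderate $C$,
independent of the basis, of $v$ and of $\sigma$, such that every linear form
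of norm $1$ has absolute value at least $1/C$ on some member of the basis.
Hence, for each $\alpha,\beta,\gamma$, the matrices
\[ \{\,y_w^\beta\mid w\in\cF,\ |f_{\alpha\gamma}(y_w^\beta)|<1/C\,\} \]
do not span $M(\ell,\Omega_v)$. Let $\lambda_{\alpha\beta\gamma}$ be a non-zero
linear form that vanishes on them. Define
\[ P(y)=\prod_{\alpha,\beta,\gamma}\lambda_{\alpha\beta\gamma}(y^\beta)
   \qquad(y\in\GL(\ell,\Omega_v)). \]

We claim that $P(y_w)\neq0$ for some $w\in\cF$. Four factors of $P$ are linear
in $y$ and four are linear in $y^{-1}$. So $P(y)$ is a linear function of the
fourth tensor power of conjugation by $y$, and $P(\tilde h^\sigma)$ is a linear
function of $h^{\otimes4}$. If it vanishes for all $h\in\cF$, then it vanishes
for all $h\in\Gamma$, and so $P$ vanishes on $\cG^0$. But $\cG^0$ is closed
under inversion and spans $M(\ell,\Omega_v)$, so no factor of $P$ vanishes
identically on it. Since $\cG^0$ is an irreducible variety, this is a
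contradiction.

For this $w$, we have $|f_{\alpha\gamma}(y_w^\beta)|\geq1/C$ for all eight
choices of signs. By \eqref{compare} and \eqref{form},
\begin{align*}
\|g^\alpha w^\beta g^\gamma\|
&\geq C_v^{-1}\|z^\alpha y_w^\beta z^\gamma\|\cdot
      \|z^{-\gamma}y_w^{-\beta}z^{-\alpha}\|\\
&\geq C_v^{-1}C^{-2}\big(\|z\|\cdot\|z^{-1}\|\big)^2
 \geq C_v^{-3}C^{-2}\|g\|^2 .
\end{align*}
This proves (c).
\end{proof}

\section{Singular values and the free pair}\label{sec-svd}

We keep the notation of Section~\ref{sec-products}. The purpose of this section
is to prove the following.

\begin{theorem}\label{freepair}
Given $\cF$, $c$ and $x$, we can find in polynomial time a straight-line
program for a free pair in $\Gamma$.
\end{theorem}

\subsection{Choosing a place}\label{place}
Let $\chi$ be the characteristic polynomial of $x\in\Gamma$. If $K=\F_p(t)$,
then some coefficient of $\chi$ is not constant. After substituting $1/t$ for
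$t$ if necessary, it is not a polynomial. So there are two cases.

Suppose that a coefficient of $\chi$ does not lie in $\Z$, respectively
$\F_p[t]$. Let $N$ be its denominator, or any divisor of the denominator that is
not a unit. Let $v$ be any prime dividing $N$; the algorithm will not need to
know $v$. We rescale $|\cdot|_v$ so that $|N|_v=1/2$. This raises it to a power
in $(0,1]$, so Theorem~\ref{products} remains true. The coefficient has
absolute value at least $2$, so $x$ has an eigenvalue of absolute value at
least $2^{1/m}$.

Otherwise $K=\Q$ and $\chi$ has integer coefficients, and we let $v$ be the
real place. Blanksby \& Montgomery \cite{BM} proved that a non-zero algebraic
integer of degree at most $m$, which is not a root of unity, has a conjugate of
modulus at least $1+1/(30m^2\ln6m)$. So $x$ has such an eigenvalue.

Set $\Delta=14mc$. In both cases, a power $g_0$ of $x$ with exponent of
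polynomial magnitude satisfies $\log\|g_0\|\geq\Delta+1$. The matrix $g_0$ is
small.

\subsection{Choosing generators for a free subgroup}
For $g\in\Gamma$ and $1\leq j\leq m$, define
\[ u_j(g)=\log\frac{\|g\|^j}{\|\wedge^jg\|}
        =\sum_{i\leq j}\log\frac{s_1(g)}{s_i(g)}\geq0 . \]
Note that $u_1(g)=0$ and $u_m(g)=m\log\|g\|$.

Given $g\in\Gamma$ and $w,w'\in\cF$, put
\[ X=gw,\qquad Y=w'^{-1}Xw' . \]
Each letter $a$ is obtained from $g^{\pm1}$ by multiplying by at most three
members of $\cF$. So Theorem~\ref{products}(a) and (b) give
\begin{equation}\label{letter}
\|\wedge^ja\|\leq2^{4jc}\|\wedge^jg\|\qquad(0\leq j\leq m).
\end{equation}
Call $(w,w')$ \emph{good} for $g$ if each of the twelve products has norm at
least $2^{-6c}\|g\|^2$.

\begin{lemma}\label{good}
Let $g\in\Gamma$.
\begin{enumerate}[\rm(a)]
\item For some $w,w'\in\cF$, each of the twelve products has norm at least
$2^{-5c}\|g\|^2$.
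\item If $(w,w')$ is good and $h$ is one of the twelve products, then
$u_j(h)-\Delta\geq2(u_j(g)-\Delta)$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose $w$ by applying Theorem~\ref{products}(c) to $g$. Then
$\|X^2\|\geq2^{-c}\|gwg\|\geq2^{-2c}\|g\|^2$, and so
$\|X^{-2}\|\geq2^{-3c}\|g\|^2$. For any $w'$ it follows that
$\|Y^{\pm2}\|\geq2^{-5c}\|g\|^2$. Now choose $w'$ by applying
Theorem~\ref{products}(c) to $X$, so that
\[ \|X^\alpha w'^\beta X^\gamma\|\geq2^{-c}\|X\|^2\geq2^{-3c}\|g\|^2 . \]
Each of the eight remaining products differs from one of these by a single
factor $w'^{\pm1}$.

(b) We have $\|h\|^j\geq2^{-6jc}\|g\|^{2j}$, and
$\|\wedge^jh\|\leq2^{8jc}\|\wedge^jg\|^2$ by \eqref{letter}. Thus
$u_j(h)\geq2u_j(g)-14jc\geq2u_j(g)-\Delta$.
\end{proof}

So once $u_j$ exceeds $\Delta$, the excess doubles at every step. Let $k_0$ be
the least integer with $2^{k_0}\geq5\Delta+13$.

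\medskip
\noindent{\sc Procedure FreePair.}
\begin{enumerate}[(1)]
\item Set $g:=g_0$, $r:=m-1$ and $k:=0$.
\item Find a good pair $(w,w')$ for $g$, and form $X$ and $Y$.
\item For each of the twelve products $h$, establish one of the two
inequalities $u_r(h)\geq\Delta+1$ and $u_r(h)\leq\Delta+2$.
\item If the first was established for some $h$, then set $g:=h$, $r:=r-1$ and
$k:=0$, and go to (2).
\item If $k<k_0$, then set $g:=X^2$ and $k:=k+1$, and go to (2).
\item Return $X$ and $Y$.
\end{enumerate}

\begin{lemma}\label{correct}
{\sc FreePair} executes Step {\rm(2)} at most $m(k_0+1)$ times, and it returns
a free pair.
\end{lemma}

\begin{proof}
Since $u_1=0$, Step (4) never applies when $r=1$. So $1\leq r\leq m-1$
throughout, and the bound on the number of steps follows. Whenever we reach
Step (2),
\begin{equation}\label{invariant}
u_{r+1}(g)\geq\Delta+2^k .
\end{equation}
This holds after Step (1) by the choice of $g_0$, after Step (4) by the choice
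of $h$, and after Step (5) by Lemma~\ref{good}(b).

At Step (6) we have $k=k_0$, and $u_r(ab)\leq\Delta+2$ for all twelve products.
Since the pair is good,
\begin{equation}\label{wedge}
\|\wedge^r(ab)\|\geq2^{-\Delta-2}\|ab\|^r\geq2^{-\Delta-2-6rc}\|g\|^{2r}.
\end{equation}
We apply Lemma~\ref{pingpong} to $\wedge^rX$ and $\wedge^rY$, with
$\eta=2^{-2\Delta-2}$. By \eqref{letter},
$\|\wedge^ra\|\cdot\|\wedge^rb\|\leq2^{8rc}\|g\|^{2r}$. Since
$14rc\leq\Delta$, condition (i) follows from \eqref{wedge}.

For condition (ii), the ratio of the second singular value of $\wedge^ra$ to
the first is
\[ \frac{s_{r+1}(a)}{s_r(a)}
   =\frac{\|\wedge^{r+1}a\|\cdot\|\wedge^{r-1}a\|}{\|\wedge^ra\|^2}. \]
By \eqref{letter} and \eqref{invariant}, the numerator is at most
$2^{8rc-\Delta-2^{k_0}}\|g\|^{2r}$. The denominator is at least
$\|\wedge^r(a^2)\|$, to which \eqref{wedge} applies. So the ratio is at most
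\[ 2^{14rc+2-2^{k_0}}\leq2^{\Delta+2-2^{k_0}}\leq2^{-4\Delta-11}
   <\eta^2/100 . \qedhere \]
\end{proof}

\subsection{The proof of Theorem \ref{freepair}}

\begin{proof}
Each pass through {\sc FreePair} adds a bounded number of instructions to a
straight-line program in $g_0$ and $\cF$. By Lemma~\ref{correct}, it remains to
carry out Steps (2) and (3) in polynomial time. The exact matrix of $g$ may be
too large for this, so we use approximations.

\medskip
\noindent\emph{Precision.}
We store matrices over $K$ that are within $\delta$ of $\tau g$ and
$\tau g^{-1}$. Here the scalar $\tau$ is a power of $2$ or of $N$, chosen so
that $1/2\leq\|\tau g\|\leq2$; it is not stored. Assume that
$\delta\leq2^{-3\Delta}$.

For any $w,w'\in\cF$ and any letter $a$, we have $\|\tau a\|\leq2^{4c+1}$, and
we can compute $\tau a$ to within $2^{3c}\delta$. So we can compute $\tau^2h$
to within $2^{7c+3}\delta$ for each of the twelve products $h$. This
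distinguishes $\|h\|\geq2^{-5c}\|g\|^2$ from $\|h\|<2^{-6c}\|g\|^2$. By
Lemma~\ref{good}(a), a search through $\cF\times\cF$ finds a pair that we can
verify to be good.

For a good pair, $\|\tau^2h\|\geq2^{-6c-2}$. The inverse of $h$ is also one of
the twelve products. We rescale $h$ and $h^{-1}$ by a common scalar to restore
the normalization, and round their entries. The error is now at most
$2^{20c}\delta\leq2^{-2\Delta}$, and we know the singular values of the
rescaled $h$ with this error. Either we see that
$s_r(h)/s_1(h)\leq2^{-\Delta-1}$, so that $u_r(h)\geq\Delta+1$; or we can
compute each of the $r$ terms of $u_r(h)$ to within $1/(2m)$. In both cases we
complete Step (3).

Thus one pass multiplies $\delta$ by at most $2^{20c}$. It suffices to start
from the exact matrices $g_0^{\pm1}$, and to round throughout to within
$2^{-b}$, where
\[ b=3\Delta+20cm(k_0+1). \]
This has polynomial magnitude, so all stored matrices are small.

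\medskip
\noindent\emph{Arithmetic at $v$.}
If $v$ is real, then we approximate the singular values of a stored matrix $h$
from the characteristic polynomial of $h^{\top}h$. Otherwise they are the
absolute values of the pivots in Gaussian elimination, when each pivot is an
entry of largest absolute value in the remaining submatrix. In this second
case, the only operations that involve $v$ are computing $|\alpha|_v$ and
rounding $\alpha$, for small $\alpha\in K^\times$.

Write $\alpha=N^e\alpha_1/\alpha_2$, where $\alpha_1,\alpha_2$ lie in $\Z$ or
$\F_p[t]$ and are not divisible by $N$. Suppose that both are coprime to $N$.
Then $|\alpha|_v=2^{-e}$ for every prime $v$ dividing $N$. We round $\alpha$ to
$0$ if $e\geq b$, and otherwise replace $\alpha_1/\alpha_2$ by its residue
modulo $N^{b-e}$. This too is valid for every such $v$.

If some $\alpha_i$ is not coprime to $N$, then $\gcd(\alpha_i,N)$ is a proper
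divisor of $N$ and is not a unit. We replace $N$ by it and start again from
Section~\ref{place}. This halves $|N|$ or lowers $\deg N$, so it happens only
polynomially often. A run that is not interrupted is a correct execution of
{\sc FreePair} at every prime dividing the final $N$.
\end{proof}

\section{The algorithms}\label{sec-alg}

\subsection{The proof of Theorem \ref{main}}

\begin{proof}
Restriction of scalars embeds $\GL(d,F)$ in $\GL(d\,[F:K],K)$, so we may assume
that $F=K$. Apply Theorem~\ref{reduce}. Unless it shows that $G$ is
solvable-by-finite, apply Theorems~\ref{products} and~\ref{freepair}. We obtain
a straight-line program in $S$ for two elements of $H$ whose images in $\Gamma$
form a free pair. The elements themselves therefore form a free pair, and $G$
is not solvable-by-finite.
\end{proof}

\subsection{The proof of Theorem \ref{general}}
We use the standard method of specializing the indeterminates, and need a
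quantitative test for the specializations that fail.

\begin{lemma}\label{law}
There is an integer $J$, with $\log J$ bounded by a polynomial in $d$, such that
a subgroup $G$ of $\GL(d,\C)$ is solvable-by-finite if and only if
\[ Q(x,y):=\prod_{1\leq i,j\leq J}\big(\tr[x^i,y^j]-d\big) \]
vanishes on $G\times G$.
\end{lemma}

\begin{proof}
Let $G$ be solvable-by-finite. Traces are unchanged if we pass to the direct
sum of the composition factors of $\C^d$. Then the identity component of the
Zariski closure is a torus, and its centralizer in the closure has index at
most $d!$. This centralizer is the product of the torus and a finite subgroup
\cite[Lemme 5.11]{BS}. By Jordan's theorem with Schur's bound
\cite[\S36]{CR}, a finite subgroup of $\GL(d,\C)$ has an abelian subgroup of
index at most $(\sqrt{8d}+1)^{2d^2}$. So the image of $G$ has an abelian
subgroup of index at most $J=\lceil d!\,(\sqrt{8d}+1)^{2d^2}\rceil$. Some $x^i$
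and some $y^j$ with $1\leq i,j\leq J$ lie in it, and so $Q(x,y)=0$.

If $G$ is not solvable-by-finite, then its closure contains a non-trivial image
of $\SL(2,\C)$. Let $x$ and $y$ be the images of
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. In $\SL(2,\C)$ the
commutator of their $i$th and $j$th powers has trace $2+i^2j^2$, so its
eigenvalues are $\lambda^{\pm1}$ with $\lambda>1$. Its trace in a non-trivial
representation of degree $d$ therefore exceeds $d$. So $Q$ does not vanish on
the closure of $G\times G$.
\end{proof}

\noindent
We now prove Theorem~\ref{general}.

\begin{proof}
By restriction of scalars, we may assume that $F=\Q(t_1,\ldots,t_k)$; the new
entries need only be evaluated, not expanded. Substitute independent uniformly
random integers in $[1,2^b]$ for the $t_i$, where $b$ is specified below. If a
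denominator or the determinant of a generator vanishes, then return nothing.
Otherwise the substitution is a homomorphism $\langle S\rangle\to\GL(d,\Q)$,
and we apply Theorem~\ref{main} to its image. A program for a free pair in the
image gives a free pair in $\langle S\rangle$.

Suppose that $G=\langle S\rangle$ is not solvable-by-finite, and embed $F$ in
$\C$. The function $Q$ is a polynomial of degree at most $4J^3$ in the entries
of $x^{\pm1}$ and $y^{\pm1}$. Such polynomials form a representation of
$G\times G$ of dimension at most $e=(4J^3+1)^{4d^2}$. The subspace of those
vanishing on $S^i\times S^i$ decreases with $i$, and is constant as soon as two
consecutive terms agree. So by Lemma~\ref{law}, $Q(x,y)\neq0$ for some words
$x,y$ of length at most $e$.

Now $Q(x,y)$ is a non-zero rational function of the $t_i$ of moderate degree.
If its specialization is defined and non-zero, then the image of $G$ is not
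solvable-by-finite, again by Lemma~\ref{law}. So the bad substitutions lie on a
hypersurface of moderate degree. By the Schwartz--Zippel lemma \cite{Schwartz},
they have probability at most $1/2$ for some $b$ of polynomial magnitude.
\end{proof}

\section{Comments on performance}\label{sec-comments}

We have not implemented these algorithms, and the polynomials in our bounds have
large degree. In particular, the set $\cF$ is found by spinning in a space of
dimension $m^8$. We do not expect the algorithm as stated to compete with the
methods of \cite{BEHHO} on the groups to which those apply. However, the
hypotheses of Lemma~\ref{pingpong} can be checked numerically from singular
values of $m\times m$ matrices, whatever the source of $w$ and $w'$. An
implementation could therefore try short random words first.

In characteristic $p$, the running time depends on $p$ rather than $\log p$
only through the factorization of polynomials over $\F_p$. With randomized
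factorization, Theorem~\ref{main} becomes a Las Vegas polynomial-time algorithm
with $p$ in binary.

The straight-line programs that we return have polynomial length, but the words
that they describe may be exponentially long, and their exact matrices are
never computed. We do not settle whether a free pair can always be found in
polynomial time as a pair of words written out in full.

\end{document}
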